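# Bergman spaces under finite coverings: decomposition, kernel estimates and sharp $L^p$ regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagel and Pramanik decomposed the Bergman space of a domain into weighted Bergman spaces on its image under a monomial map. We determine exactly which finite coverings admit such a decomposition. For every monomial map on a strongly pseudoconvex domain transversal to the coordinate subspaces, we find the exact $L^p$ range of every summand. For branched coverings by strongly pseudoconvex domains that extend across the boundary, normal or not, we estimate the kernels of scalar summands, sharply on the diagonal, and prove $L^p$ boundedness for all $1<p<\infty$. In particular, we solve the $L^p$ regularity problem for Rudin ball quotients in every dimension. It had been solved in dimension two.

## 1. Introduction

For a weight $\eta$ on a domain $D\subset\mathbb C^n$, write $A^2(D,\eta)$, $K_D(\cdot,\cdot;\eta)$ and $P_\eta$ for the weighted Bergman space, kernel and projection. Let $P_\eta^+$ be the operator obtained by replacing the kernel with its modulus. For a holomorphic map $\Phi$, put $J=\det\Phi'$.

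### Known results

Let $A$ be a nonsingular integer matrix, and let $\Phi_A$ be the monomial map whose exponents are the rows of $A$. The group $G_A=\{\xi\in\mathbb T^n:\Phi_A(\xi)=(1,\dots,1)\}$ has order $m=|\det A|$. Let $\Omega$ be $G_A$-invariant, let $\Omega^*$ be $\Omega$ minus the coordinate hyperplanes, and let $D^*=\Phi_A(\Omega^*)$. For $a\in\mathbb Z^n$, define $\eta_a$ by $\eta_a\circ\Phi_A=m|z^a/J|^2$. The main theorem of Nagel and Pramanik [NP] states that

$$A^2(\Omega^*)\cong\bigoplus_a A^2(D^*,\eta_a),\qquad K_{\Omega^*}(z,w)=\sum_a z^a\,K_{D^*}(\Phi_Az,\Phi_Aw;\eta_a)\,\overline{w^a}.\tag{1}$$

Here $a$ runs over any $m$ representatives of $\mathbb Z^n/\mathbb Z^nA$. They also allow an invariant weight on $\Omega$.

The strongest later results that I know of are these.

* For finite reflection groups, Biswas, Datta, Ghosh and Shyam Roy [BDGS] obtained a vector-valued decomposition. Ghosh [Gh] identified the summands belonging to one-dimensional characters with weighted Bergman spaces on the quotient.
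* Bender, Chakrabarti, Edholm and Mainkar [BCEM] found the exact $L^p$ range of the unweighted projection on monomial polyhedra, which are monomial quotients of products of discs and punctured discs.
* Dall'Ara and Monguzzi [DM] took up the $L^p$ problem for domains covered by strongly pseudoconvex domains. The model case is a *Rudin ball quotient* [Ru], the quotient of the ball by a finite unitary reflection group. They proved boundedness for all $1<p<\infty$ for an infinite family of groups in $\mathbb C^2$.
* Chakrabarti and Monguzzi [CM] proved this in 2026 for all Rudin ball quotients in $\mathbb C^2$. Their proof uses the fact that distinct reflecting hyperplanes do not meet on the sphere, which fails for $n\ge3$.

### New results

Let $\Phi:\Omega^*\to D^*$ be any $m$-sheeted unbranched holomorphic covering of domains in $\mathbb C^n$. Let $\omega>0$ be continuous on $D^*$, and let $H=A^2(\Omega^*,\omega\circ\Phi)$ have kernel $K$. Let $E\to D^*$ be the flat Hermitian bundle whose fibre over $u$ has orthonormal basis $\{\mathbf 1_z:\Phi(z)=u\}$.

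**Theorem 1.** (a) Write $E=\bigoplus E_i$ as an orthogonal sum of irreducible flat subbundles, with projections $\pi_i$. Then $H\cong\bigoplus A^2(D^*,E_i,\omega)$. If $K_i$ are the kernels of these spaces of sections, then
$$K(z,w)=J(z)\overline{J(w)}\sum_i\big\langle K_i(\Phi z,\Phi w)\pi_i\mathbf 1_w,\mathbf 1_z\big\rangle .$$
The rank-one summands correspond bijectively to the characters of $H_1(D^*;\mathbb Z)/\Phi_*H_1(\Omega^*;\mathbb Z)$.

(b) Suppose that $D^*$ is bounded and $H$ contains the polynomials. The following are equivalent.

1. The covering is normal, with abelian deck group.
2. After deleting a suitable analytic hypersurface (possibly empty) from $D^*$, and its preimage from $\Omega^*$, there are holomorphic functions $f_j$ and positive continuous weights $\eta_j$ such that
$$K(z,w)=\sum_{j=1}^m f_j(z)K_{D^*}(\Phi z,\Phi w;\eta_j)\overline{f_j(w)}.$$

Part (a) contains (1). It is a formal consequence of the monodromy viewpoint used in operator theory [DSZ, HZ, Xu], and I include it as the framework. Part (b) shows exactly how far the scalar formula (1) extends. The main results are the next two theorems.

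The first is the sharp $L^p$ form of (1). Let $e_j$ be the greatest common divisor of the $j$-th column of $A$. Let $c_j\in\{0,\dots,e_j-1\}$ be the residue of $a_j$ modulo $e_j$. Throughout, $r$ is the signed distance to $\partial\Omega$, negative inside.

**Theorem 2.** Let $\Omega$ be a smoothly bounded, strongly pseudoconvex, $G_A$-invariant domain. Assume that at each $x\in\partial\Omega$ the forms $\partial r(x)$ and $dz_j$ (for those $j$ with $x_j=0$) are linearly independent. This is automatic if $\Omega$ is Reinhardt. For $a\in\mathbb Z^n$ and $1<p<\infty$, each of $P_{\eta_a}$ and $P^+_{\eta_a}$ is bounded on $L^p(D^*,\eta_a)$ if and only if
$$\Big|1-\frac2p\Big|\,|a_j+1|<c_j+1\quad\text{for every $j$ such that $\Omega$ meets }\{z_j=0\}.\tag{2}$$

The second theorem needs some notation. Put $\rho=-r$. For $z\in\Omega$ define
$$d(z,w)=\max_{|\lambda|\le1}|r(z+\lambda(w-z))-r(z)|,\qquad Q(z,t)=\{w\in\mathbb C^n:d(z,w)<t\}.$$
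For $z,w\in\Omega$ define
$$\delta(z,w)=\rho(z)+\rho(w)+d(z,w),\qquad \Delta(z,w)=\min_{\Phi(z')=\Phi(z)}\delta(z',w).$$
Given $\ell$ holomorphic near $\overline\Omega$, fix a small neighbourhood $\Omega'$ of $\overline\Omega$ and put
$$V(z,t)=\operatorname{vol}Q(z,t),\qquad L(z,t)=\sup_{Q(z,t)\cap\Omega'}|\ell|,\qquad W=VL^2.$$

**Theorem 3.** Let $\Phi:X\to Y$ be a proper holomorphic map of degree $m$ between domains in $\mathbb C^n$. Let $D\Subset Y$, and suppose that $\Omega=\Phi^{-1}(D)$ is a smoothly bounded domain. Assume one of the following.

* (i) $\Omega$ is strongly pseudoconvex.
* (ii) $\Omega$ is convex of finite type, and $\Phi$ is normal, that is, it has $m$ deck transformations on $X$.

Let $\ell\in\mathcal O(X)$ be such that $J/\ell$ is holomorphic and $|J/\ell|$ is constant on the fibres of $\Phi$. Define $\eta$ by $\eta\circ\Phi=m|\ell/J|^2$. Then $g\mapsto\ell\cdot(g\circ\Phi)$ maps $A^2(D,\eta)$ isometrically onto a rank-one summand of $A^2(\Omega)$, and:

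* (a) $|K_D(\Phi z,\Phi w;\eta)|\lesssim 1/W(w,\Delta(z,w))$ for $z,w\in\Omega$;
* (b) $K_D(\Phi z,\Phi z;\eta)\approx 1/W(z,\rho(z))$ for $z\in\Omega$;
* (c) $P_\eta^+$ is bounded on $L^p(D,\eta)$ for all $1<p<\infty$.

In particular, taking $\ell=J$, the ordinary Bergman projection of $D$ is bounded on $L^p(D)$ for all $1<p<\infty$.

In (i), nothing is assumed about the monodromy. The boundary of $D$ is usually singular.

**Corollary 4.** In every dimension, the Bergman projection of every Rudin ball quotient is bounded on $L^p$ for all $1<p<\infty$. So are the weighted projections that [Gh] attaches to the one-dimensional characters of the group, starting from Lebesgue measure. The ball may be replaced by any invariant smoothly bounded domain that is strongly pseudoconvex or convex of finite type.

Indeed, the basic invariants of a reflection group define a proper normal map $\Phi:\mathbb C^n\to\mathbb C^n$ whose fibres are the orbits. The relative invariants $\ell_\chi$ used in [Gh] divide $J$, and both $|\ell_\chi|$ and $|J|$ are invariant.

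The proofs avoid any analysis of cancellation in a sum over the group. We use only that the kernel of a summand is *divisible* by $\ell(z)\overline{\ell(w)}$, and we prove a division estimate, valid up to the boundary, at the scale $\Delta(z,w)$.

## 2. Proof of Theorem 1

(a) Put $Uf(u)=\sum_{\Phi(z)=u}\frac{f(z)}{J(z)}\mathbf 1_z$. By change of variables, $U$ is unitary from $H$ onto $A^2(D^*,E,\omega)$. The $\pi_i$ are constant in flat frames, so they preserve holomorphic sections. This gives the decomposition. The kernel formula follows from $f(z)=J(z)\langle Uf(\Phi z),\mathbf 1_z\rangle$.

The monodromy of $E$ is the permutation representation on the cosets of $\Phi_*\pi_1(\Omega^*)$. By Frobenius reciprocity, a character occurs in it exactly when it is trivial on this subgroup, and it then occurs once.

(b) Deleting a hypersurface changes neither the monodromy group nor $H$, since locally square-integrable holomorphic functions extend across analytic sets.

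Assume 1. Then $E$ is a sum of $m$ flat line bundles $E_j$. Each summand of $H$ contains some $f_j\ne0$, because polynomials interpolate on a fibre. Delete the zeros of the sections $Uf_j$. Every holomorphic section of $E_j$ is now $g\,Uf_j$ with $g$ holomorphic, so 2 holds with $\eta_j=|Uf_j|^2\omega$.

Assume 2, and put $F_j=Uf_j$. By polynomial interpolation, the matrix of $K$ on any fibre has rank $m$. Hence $F_1(u),\dots,F_m(u)$ is a basis of $E_u$, and each $A^2(D^*,\eta_j)$ is nonzero. By Aronszajn's theorem on sums of kernels, the map $(g_j)\mapsto\sum f_j\cdot(g_j\circ\Phi)$ is a co-isometry from $\bigoplus A^2(D^*,\eta_j)$ onto $H$. It is injective, hence unitary.

Choose $0\ne g_j\in A^2(D^*,\eta_j)$. For $i\ne j$ and all polynomials $q_1,q_2$, we get
$$\int_{D^*}q_1\overline{q_2}\,g_i\overline{g_j}\,\langle F_i,F_j\rangle\,\omega=0.$$
By Stone–Weierstrass, $\langle F_i,F_j\rangle\equiv0$. In a flat frame, polarization gives $\langle F_i(u),F_j(u')\rangle=0$ for nearby $u,u'$. So each line $\mathbb CF_j(u)$ is locally constant, and the monodromy group is abelian. A transitive abelian permutation group acts freely, which gives 1. ∎

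## 3. Boundary geometry

In §§3–5, $\Omega$ is smoothly bounded and either strongly pseudoconvex or convex of finite type, and $K$ is its Bergman kernel. **Every radius $t$ attached to a centre $z$ satisfies $\rho(z)\lesssim t\lesssim1$.**

The set $Q_0(z,t)=Q(z,t)-z$ is balanced. We use the following known facts, where $0<\kappa\le1$.

* **(G1)** $B(z,t)\subset Q(z,t)\subset B(z,Ct^\kappa)$.
* **(G2)** $Q_0(z,t)\subset C(t/s)Q_0(z,s)$ for $s\le t$, and $3Q_0(z,t)\subset Q_0(z,Ct)$.
* **(G3)** If $\delta(z,w)\lesssim t$, then $Q(w,t)\subset Q(z,Ct)$ and $Q(z,t)\subset Q(w,Ct)$.
* **(G4)** $K(z,z)\approx1/V(z,\rho(z))$. For all $\alpha,\beta$, with $\delta=\delta(z,w)$,
$$|\partial_z^\alpha\partial_{\bar w}^\beta K(z,w)|\lesssim\delta^{-|\alpha|-|\beta|}/V(z,\delta).$$

In the strongly pseudoconvex case, Taylor's formula gives
$$d(z,z+v)\approx|\partial r(z)v|+|v|^2\tag{3}$$
for $z$ near $\partial\Omega$ and $v$ small. This yields (G1)–(G3) and $V(z,t)\approx t^{n+1}$. Property (G4) follows from the expansion of Fefferman and Boutet de Monvel–Sjöstrand [F, BS].

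In the convex case, $Q(z,t)$ is comparable to McNeal's polydisc, and (G1)–(G4) are in [Mc, MS], with the correction in [NPT]. Our (G4) is weaker than McNeal's estimate, because all his radii are $\gtrsim\delta$. In both cases $K$ is smooth up to the boundary away from the boundary diagonal [Bo].

By (G3), $\delta$ is symmetric and satisfies the triangle inequality, both up to constants. By (G2), $V(z,t)\lesssim(t/s)^{2n}V(z,s)$ for $s\le t$.

**Lemma 5.** For $0<\gamma<1$ and $t\ge\rho(z)$,
$$\int_{Q(z,t)\cap\Omega}\rho^{-\gamma}\lesssim t^{-\gamma}V(z,t),\qquad V(z,\rho(z))\lesssim\frac{\rho(z)}tV(z,t).$$

*Proof.* Let $Z_s=Q(z,t)\cap\{0<\rho<s\}$. Both claims follow from $\operatorname{vol}Z_s\lesssim(s/t)V(z,t)$, the second because $Q(z,\rho(z))\subset Z_{2\rho(z)}$.

This bound is clear if $s\ge t$ or if $t$ is bounded below. Otherwise, let $\nu$ be the inner unit normal at the boundary point nearest $z$. Near $Q(z,t)$ we have $\partial_\nu\rho\ge1/2$. So the translates $Z_s+2js\nu$, for integers $0\le j\le t/s$, are disjoint. They lie in $Q(z,Ct)$ by (G1) and (G3). ∎

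**Lemma 6.** Let $h$ be a biholomorphism between neighbourhoods of two boundary points which preserves $\Omega$ and $\partial\Omega$. For $z\in\Omega$ near the first point and $t$ small, $\rho(hz)\approx\rho(z)$ and $h(Q(z,t))\subset Q(hz,Ct)$.

*Proof.* We have $r\circ h=br$ with $b$ smooth and positive, which gives the first claim. Let $v\in Q_0(z,t)$.

In the strongly pseudoconvex case, $\partial r(hz)h'(z)v=b\,\partial r(z)v+O(\rho(z))$ and $h(z+v)-h(z)=h'(z)v+O(|v|^2)$. Now apply (3).

In the convex case, $r$ is a convex function. By (G2), $\phi(\lambda)=h(z+3\lambda v)$ maps the unit disc into a convex set $\{r<Ct\}$. Let $l$ be a complex affine function with $\operatorname{Re}l<0$ on this set. The Borel–Carathéodory inequality gives
$$|l(\phi(1/3))-l(\phi(0))|\le|\operatorname{Re}l(\phi(0))|.$$
Hence $r\le Ct$ on the disc $h(z)+\lambda(h(z+v)-h(z))$, $|\lambda|\le1$. By convexity, $r\ge2r(hz)-Ct$ on this disc as well. ∎

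## 4. Division up to the boundary

Let $\ell\not\equiv0$ be holomorphic on a connected neighbourhood of $\overline\Omega$. Write $Q_z=Q(z,\rho(z)/2)$. On $Q_z$ we have $\rho>\rho(z)/2$. The next lemma adapts the classical Ehrenpreis–Malgrange argument for division by a polynomial.

**Lemma 7.** There is an integer $N$ such that:

* (a) $L(z,t)\lesssim(t/s)^NL(z,s)$ for $s\le t$;
* (b) $|g(z)|\,L(z,\rho(z))\lesssim\sup_{Q_z}|\ell g|$ for all $g\in\mathcal O(Q_z)$.

*Proof.* By compactness, $\ell$ vanishes to order at most some $k$ at every point of $\overline\Omega$. Cauchy's estimates and (G1) give $L(z,t)\gtrsim t^k$.

Choose $N$ with $\kappa(N+1)\ge k+1$, and let $T$ be the Taylor polynomial of $\ell$ at $z$ of degree $N$. For small $t$ we have $|\ell-T|\lesssim t^{k+1}$ on $Q(z,t)$. Put $\epsilon=\frac14(8N+9)^{-N}$. Then there is $t_1>0$ such that
$$|\ell-T|\le\epsilon L(z,t)\quad\text{on }Q(z,t)\text{ whenever }t\le t_1.\tag{4}$$

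(a) A polynomial $q$ of degree at most $N$ satisfies $\max_{|\lambda|\le R}|q|\le R^N\max_{|\lambda|\le1}|q|$ for $R\ge1$. Apply this to $T$ on the lines through $z$, and use (G2) and (4). This proves (a) for $t\le t_1$. The general case follows because $L\approx1$ at radii $\ge t_1$.

(b) Suppose first that $t=\rho(z)/2\le t_1$, and write $L=L(z,t)$. By (4), there is $v\in Q_0(z,t)$ such that $q(\lambda)=T(z+\lambda v)$ satisfies $|q(1)|\ge L/2$.

Choose $\tau\in[1/2,1]$ at distance at least $1/(4N+4)$ from the modulus of every root of $q$. For $|\lambda|=\tau$ and each root $\lambda_0$,
$$|1-\lambda_0|\le2+|\lambda-\lambda_0|\le(8N+9)|\lambda-\lambda_0|.$$
Hence $|q(\lambda)|\ge2\epsilon L$, and so $|\ell(z+\lambda v)|\ge\epsilon L$, on this circle. The maximum principle gives $\epsilon L|g(z)|\le\sup_{Q_z}|\ell g|$. By (a), $L\approx L(z,\rho(z))$.

If $\rho(z)/2>t_1$, run the same argument on a Euclidean ball of fixed small radius. ∎

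Call $\ell$ *transversal* if near each $x\in\partial\Omega$ there are holomorphic coordinates $y$ with two properties: $\partial/\partial\operatorname{Re}y_n$ points strictly into $\Omega$, and $\ell=b(y)\,\ell_0(y_1,\dots,y_{n-1})$ with $b$ holomorphic and zero-free.

**Lemma 8.** Let $\ell$ be transversal. There is $C_0$ such that, for all $g\in\mathcal O(\Omega)$, $z\in\Omega$ and $t\ge\rho(z)$,
$$|g(z)|\,L(z,t)\lesssim\sum_{|\alpha|\le N+1}t^{|\alpha|}\sup_{R(z,t)}|\partial^\alpha(\ell g)|,$$
where $R(z,t)=\{\zeta\in\Omega:\delta(z,\zeta)<C_0t,\ \rho(\zeta)>\rho(z)/2\}$.

*Proof.* Call the right side $\mathcal A$. Cover $\partial\Omega$ by finitely many charts as above, and fix a small $t_2>0$. If $\rho(z)\ge t_2$, Lemma 7(b) suffices. Otherwise we may replace $t$ by $\min(t,t_2)$ and work in one chart.

For $0<s\le t$, let $z_s$ be obtained from $z$ by adding $s$ to $y_n$. Then $\rho(z_s)\ge\rho(z)+cs$ and $|z_s-z|\lesssim s$. So $\delta(z,z_s)\lesssim t$, and $Q_{z_s}\subset R(z,t)$ if $C_0$ is large. By (G3) and Lemma 7(a),
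$$L(z,t)\lesssim(t/s)^NL(z_s,\rho(z_s)).$$

Since $\ell_0$ does not depend on $y_n$,
$$\partial_{y_n}^j(\ell g)=\ell\cdot b^{-1}\partial_{y_n}^j(bg).$$
Apply Lemma 7(b) at $z_s$ to $b^{-1}\partial_{y_n}^j(bg)$. For $f(s)=(bg)(z_s)$ and $j\le N+1$, this gives
$$|f^{(j)}(s)|\lesssim \frac{\mathcal A\,t^{-j}(t/s)^N}{L(z,t)}.$$
Taylor's formula at $s=t$ now yields
$$|f(0)|\le\sum_{j\le N}t^j|f^{(j)}(t)|+\int_0^ts^N|f^{(N+1)}(s)|\,ds\lesssim\frac{\mathcal A}{L(z,t)}.\qquad∎$$

## 5. The kernel of a summand

Let $\Omega^*$ be $\Omega$ minus a proper analytic subset, so that $A^2(\Omega^*)=A^2(\Omega)$. Let $\Phi:\Omega^*\to D^*$ be an $m$-sheeted covering. Write $z\sim z'$ when $\Phi(z)=\Phi(z')$.

Call $\Phi$ *normal at the boundary* if near each $x\in\partial\Omega$ there are biholomorphic maps $h_1,\dots,h_m$, defined on a full neighbourhood of $x$ and preserving $\Omega$ and $\partial\Omega$, such that $h_1(z),\dots,h_m(z)$ is the fibre through $z$ for all $z\in\Omega^*$ near $x$. The germs with $h_i(x)=x$ are closed under composition, by the identity theorem. So they form a finite group $G_x$.

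Call $\ell$ *adapted* if, near each $x\in\partial\Omega$, we have $|\ell\circ h_i|\approx|\ell|$ for all $i$, and every zero of $\ell$ is fixed by a nontrivial element of $G_x$.

**Proposition 9.** Let $\Phi$ be normal at the boundary. Let $H'\subset A^2(\Omega)$ be a summand from Theorem 1, with kernel $K'$. If $\ell$ is adapted and divides every element of $H'$, then
$$|K'(z,w)|\lesssim\frac{|\ell(z)\ell(w)|}{W(w,\Delta(z,w))},\qquad z,w\in\Omega^*.$$

*Proof.* **Step 1: $\ell$ is transversal.** In Cartan's coordinates
$$y=|G_x|^{-1}\sum_{h\in G_x}h'(x)^{-1}(h(z)-x),$$
the group $G_x$ acts linearly. It preserves the half-space of inward vectors. Averaging one such vector gives an inward vector fixed by $G_x$, which we take as the $y_n$ direction.

The hypersurface $\{\ell=0\}$ lies in a finite union of proper linear subspaces containing the $y_n$-axis. So it is a union of hyperplanes containing that axis. Hence $\ell$ is a unit times a product of linear forms in $y_1,\dots,y_{n-1}$.

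**Step 2: invariance.** If $z\sim z'$, then
$$\rho(z)\approx\rho(z'),\qquad V(z,t)\approx V(z',t),\qquad L(z,t)\approx L(z',t).$$
Moreover, for each $w\in\Omega^*$ there is $w'\sim w$ with $\delta(z',w')\lesssim\delta(z,w)$. At small scales these statements follow from Lemma 6, the doubling of $V$ and $L$, and the symmetry of $\sim$. At scales bounded below they are trivial.

Consequently $\Delta$ is symmetric and satisfies the triangle inequality, up to constants. Also $\Delta(z,w)\gtrsim\rho(z)+\rho(w)$, and
$$V(z,t)\approx V(w,t),\quad L(z,t)\approx L(w,t)\qquad\text{if }\Delta(z,w)\lesssim t.\tag{5}$$

**Step 3: derivatives of $K'$.** Under $U$, the projection onto $H'$ acts fibrewise by a locally constant orthogonal projection. Since $J(z)/J(h_iz)=\det h_i'(z)$, for $z\in\Omega^*$ near $\partial\Omega$ we obtain
$$K'(z,w)=\sum_i\gamma_i\det h_i'(z)\,K(h_iz,w),$$
with $\gamma_i$ locally constant and $|\gamma_i|\le1$. By (G4),
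$$|\partial_z^\alpha\partial_{\bar w}^\beta K'(z,w)|\lesssim\Delta(z,w)^{-|\alpha|-|\beta|}/V(w,\Delta(z,w)).\tag{6}$$
By Hermitian symmetry and (5), this also holds when $w$ is near $\partial\Omega$. It is trivial when both points stay in a compact subset of $\Omega$.

**Step 4: division.** By Lemma 7(b), $H'/\ell$ is a reproducing kernel Hilbert space of holomorphic functions on $\Omega$. Its kernel $M$ satisfies $K'(z,w)=\ell(z)M(z,w)\overline{\ell(w)}$.

Fix $z,w\in\Omega^*$ and put $t=\Delta(z,w)$. For a small constant $\epsilon>0$, let $t_z=\max(\rho(z),\epsilon t)$ and $t_w=\max(\rho(w),\epsilon t)$. Both are comparable to $t$. We claim that
$$\Delta(\zeta,\xi)\approx t\qquad\text{for }\zeta\in R(z,t_z)\cap\Omega^*,\ \xi\in R(w,t_w)\cap\Omega^*.$$
The upper bound is the triangle inequality. If $t_z=t_w=\epsilon t$, then $t\le C\epsilon t+C\Delta(\zeta,\xi)$ with $C$ independent of $\epsilon$, and we fix $\epsilon<1/(2C)$. Otherwise, $\Delta(\zeta,\xi)\gtrsim\rho(\zeta)+\rho(\xi)\ge\epsilon t/2$. This proves the claim.

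By (5), (6) and continuity,
$$|\partial_\zeta^\alpha\partial_{\bar\xi}^\beta K'(\zeta,\xi)|\lesssim t^{-|\alpha|-|\beta|}/V(w,t)\qquad\text{on }R(z,t_z)\times R(w,t_w).$$
Apply Lemma 8 to $\zeta\mapsto\partial_{\bar\xi}^\beta\big(M(\zeta,\xi)\overline{\ell(\xi)}\big)$, and then to $\xi\mapsto\overline{M(z,\xi)}$. We get
$$|M(z,w)|\lesssim\frac1{V(w,t)L(z,t)L(w,t)}.$$
By (5), this is the assertion. ∎

## 6. Strong pseudoconvexity forces normality at the boundary

In the setting of Theorem 3, let $B=\Phi(\{J=0\})$ and $S=\Phi^{-1}(B)$. Put $\Omega^*=\Omega\setminus S$ and $D^*=D\setminus B$. Since $\Phi$ is open, $\Phi^{-1}(\partial D)=\partial\Omega$.

The next result is in the spirit of the work of Bedford and Bell [BB] on correspondences. We need the branches to be holomorphic across the boundary, so we give a proof. We use the theorem of Pinchuk and Tsyganov [PT]: *for $n\ge2$, a continuous nonconstant CR map between $C^\infty$ strongly pseudoconvex hypersurfaces in $\mathbb C^n$ is $C^\infty$.*

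**Proposition 10.** In the setting of Theorem 3, near each $x\in\partial\Omega$ there are $m$ distinct biholomorphic maps $h_i$ with $\Phi\circ h_i=\Phi$. They list the fibre through every nearby $z\notin S$. In particular, $\Phi$ is normal at the boundary.

*Proof.* Two solutions of $\Phi\circ h=\Phi$ that agree at a point outside $S$ agree identically. So the second assertion follows from the first.

In case (ii), take the deck transformations. If $n=1$, a critical point on $\partial\Omega$ would make the tangent half-plane invariant under a nontrivial rotation. So $\Phi$ is unbranched along $\partial\Omega$, and the claim is clear. Now assume (i) and $n\ge2$, and let $\tilde r$ be a strictly plurisubharmonic defining function.

Let $\Sigma$ be the singular locus of $B$. Near $u\in B\setminus\Sigma$, choose coordinates with $B=\{u_1=0\}$. At each point over $u$ there are coordinates in which $\Phi(z_1,z'')=(z_1^e,z'')$. The multiset of these indices $e$ is locally constant on $B\setminus\Sigma$.

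**Step 1.** *If an irreducible component $B_0$ of $B$ meets both $D$ and $\partial D$, then all indices over $B_0\setminus\Sigma$ are equal.*

The function $\tilde r$ has no local maximum on the positive-dimensional analytic set $\Phi^{-1}(B_0)$. So $B_0$ also meets $Y\setminus\overline D$. The manifold $B_0\setminus\Sigma$ is connected and dense in $B_0$. Hence it contains a closed coordinate ball whose interior lies in $D$ and whose boundary contains a point $u\in\partial D$.

Take two points over $u$, with indices $e$ and $e'$. Let $r_1,r_2$ denote $\tilde r$ in the corresponding coordinates. Hopf's lemma on the ball, applied to the subharmonic functions $r_i(0,z'')$, gives $d_{z''}r_i(0)\ne0$. Therefore
$$R_1(\tau,z'')=r_1(\tau^{e'},z''),\qquad R_2(\tau,z'')=r_2(\tau^e,z'')$$
are both defining functions of the same set $\{(\tau,z''):(\tau^{ee'},z'')\in D\}$.

Their Levi determinants are thus comparable on the boundary of this set. Under a holomorphic substitution, the Levi determinant is multiplied by the squared modulus of the Jacobian. So $|\tau|^{2(e'-1)}\approx|\tau|^{2(e-1)}$ on this real hypersurface. It contains points with $\tau\ne0$ arbitrarily near $0$, and hence $e=e'$.

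**Step 2: branches inside $\Omega$.** Choose a small ball $O$ about $x$ such that $O\cap\Omega$ is simply connected and $\Phi(O)$ meets only components of $B$ through $\Phi(x)$.

Near each point of $(O\cap\Omega)\setminus\Phi^{-1}(\Sigma)$, the equation $\Phi(w)=\Phi(z)$ has $m$ distinct holomorphic solutions $w=w(z)$. This is clear off $S$. On $S$, by Step 1, the solutions are $w=(\varepsilon z_1,z'')$ with $\varepsilon^e=1$, in the charts above.

The set $(O\cap\Omega)\setminus\Phi^{-1}(\Sigma)$ is simply connected, since $\Phi^{-1}(\Sigma)$ has codimension at least two. The monodromy theorem and Riemann's extension theorem give $m$ distinct holomorphic maps $g_i:O\cap\Omega\to\Omega$ with $\Phi\circ g_i=\Phi$.

The cluster set of $g_i$ at a point of $O\cap\partial\Omega$ is connected and lies in a finite fibre. So $g_i$ extends continuously and induces a nonconstant CR map into $\partial\Omega$. By [PT], $g_i$ is $C^\infty$ up to the boundary.

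**Step 3: extension across the boundary.** The Taylor series of $g_i$ at $x$ is a formal power series in $z-x$. Its $k$-th component is a root of the monic polynomial
$$\prod_{\Phi(w)=\Phi(z)}(T-w_k),$$
whose coefficients are holomorphic in $z\in X$. There are finitely many formal roots. By Artin's approximation theorem [Ar], each agrees to any prescribed order with a convergent root. So each converges.

Let $h_i$ be the sum of the Taylor series of $g_i$. Then $\Phi\circ h_i=\Phi$. Let $l$ be a linear form separating the points of one regular fibre. The product $\prod_{i\ne j}(l(g_i)-l(g_j))$ is the restriction of a nonzero holomorphic function on $X$. So its Taylor series at $x$ is nonzero, and the $h_i$ are distinct.

The $h_i$ therefore list the nearby regular fibres. Since $\Phi$ is open, every point of the fibre through $x$ is some $h_i(x)$. Local degrees satisfy
$$\deg_x\Phi=\deg_{h_i(x)}\Phi\cdot\deg_xh_i.$$
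Thus $\deg_x\Phi$ is maximal in its fibre. This applies to every point of the fibre, so these degrees are all equal. Hence $\deg_xh_i=1$, and $h_i$ is biholomorphic near $x$. ∎

## 7. Proof of Theorem 3

The function $\ell/J$ is holomorphic and zero-free off $S$. The ratio of its values on two local sheets is holomorphic and unimodular, hence locally constant. So $U\ell$ spans a flat line subbundle of $E$.

The corresponding summand $H'$ consists of the functions $f=\ell\cdot(g\circ\Phi)$ with $g\in\mathcal O(D^*)$ and $\|f\|^2=\int|g|^2\eta<\infty$. Since $\eta$ is bounded below on $D$, each such $g$ extends holomorphically to $D$. So $\ell$ divides every element of $H'$, and
$$K'(z,w)=\ell(z)K_D(\Phi z,\Phi w;\eta)\overline{\ell(w)}.$$

Next we check that $\ell$ is adapted. The chain rule gives $|\ell\circ h_i|=|\ell|/|\det h_i'|$. If $\ell(z)=0$, then $J(z)=0$, so $\Phi$ is not injective in any neighbourhood of $z$. For $z$ near $x$, Proposition 10 then gives $h_i(z)=z$ for some $h_i\ne\mathrm{id}$. If $z$ is close enough to $x$, this forces $h_i\in G_x$.

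**(a)** This follows from Propositions 9 and 10 on $\Omega^*\times\Omega^*$. It extends to $\Omega\times\Omega$ by continuity and (G3).

**(b)** The upper bound follows from (a), since $\Delta(z,z)\approx\rho(z)$.

For the lower bound, put $k(\zeta)=K(\zeta,z)/K(z,z)$. By (G4) and Lemma 5, $|k(\zeta)|\lesssim\rho(z)/\delta(z,\zeta)\le1$. Fix an integer $q>n+N$ and define
$$g(u)=1-\prod_{\Phi(\zeta)=u}\big(1-k(\zeta)^q\big),$$
counting multiplicities. Then $g\in\mathcal O(D)$, $g(\Phi z)=1$, and $|g(u)|^2\lesssim\sum_{\Phi(\zeta)=u}|k(\zeta)|^{2q}$.

Split $\Omega$ into the shells $\delta(z,\zeta)\approx2^j\rho(z)$, $j\ge0$. Since $W(z,2^j\rho(z))\lesssim2^{2(n+N)j}W(z,\rho(z))$,
$$\int_D|g|^2\eta\lesssim\int_\Omega|k|^{2q}|\ell|^2\lesssim\sum_j2^{-2qj}W(z,2^j\rho(z))\lesssim W(z,\rho(z)).$$
The extremal property of the kernel gives the lower bound.

**(c)** Let $\mu$ be the measure on $\Omega$ with density $|\ell|^2$. Its push-forward under $\Phi$ has density $\eta$. Put $s(z,w)=1/W(z,\delta(z,w))$. By (G3), $s(z,w)\approx s(w,z)$.

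For $0<\gamma<1$, Lemma 5 and the same shells give
$$\int_\Omega s(z,w)\rho(w)^{-\gamma}\,d\mu(w)\lesssim\sum_{j\ge0}(2^j\rho(z))^{-\gamma}\lesssim\rho(z)^{-\gamma}.$$
Schur's test with the function $\rho^{-1/(pp')}$ shows that the operator $\mathcal S$ with kernel $s$ is bounded on $L^p(\mu)$. By (a), for $\varphi\ge0$ and $u\in D^*$,
$$P_\eta^+\varphi(u)\lesssim\sum_{\Phi(z)=u}\mathcal S(\varphi\circ\Phi)(z).$$
Raising to the power $p$ and integrating against $\eta$ gives
$$\|P_\eta^+\varphi\|_{L^p(\eta)}\lesssim\|\mathcal S(\varphi\circ\Phi)\|_{L^p(\mu)}\lesssim\|\varphi\|_{L^p(\eta)}.\qquad∎$$

**Remark.** For the ball, $\delta(z,w)\approx|1-\langle z,w\rangle|$. For a quotient by a reflection group $G$, part (a) with $\ell=J$, together with (5), gives
$$|J(z)|^{2/p}\,|K_D(\Phi z,\Phi w)|\,|J(w)|^{2/p'}\lesssim\sum_{g\in G}|1-\langle gz,w\rangle|^{-n-1}.$$
This is the main estimate of [CM], now in every dimension.

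## 8. Proof of Theorem 2

Let $I$ be the set of $j$ such that $\Omega$ meets $\{z_j=0\}$. By the independence hypothesis, $|z_j|\approx1$ on $\Omega$ for $j\notin I$.

The summand belonging to $a$ is $H_a=\{f\in A^2(\Omega):z^{-a}f\text{ is }G_A\text{-invariant}\}$. Its kernel is
$$K_a(z,w)=z^aK_{D^*}(\Phi_Az,\Phi_Aw;\eta_a)\overline{w^a}.$$
The group $G_A$ contains the multiplications of $z_j$ by $e_j$-th roots of unity. So $\ell=\prod_{j\in I}z_j^{c_j}$ divides every element of $H_a$. The elements of $G_A$ make $\Phi_A$ normal at the boundary. Also $\ell$ is adapted, because $c_j>0$ implies $e_j\ge2$. Thus Proposition 9 applies.

Put $\theta=2/p-1$. For $j\in I$ let $\alpha_j=c_j+\theta a_j$ and $\beta_j=c_j-\theta a_j$. Condition (2) is equivalent to
$$p\alpha_j>-2\quad\text{and}\quad p'\beta_j>-2\qquad(j\in I).\tag{7}$$
It suffices to show that (7) implies boundedness of $P^+_{\eta_a}$, and that boundedness of $P_{\eta_a}$ implies (7).

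**Sufficiency.** For $s\in\mathbb R^I$, write $|w|^s=\prod_{j\in I}|w_j|^{s_j}$ and $\Lambda^s(z,t)=\prod_{j\in I}(|z_j|+\sqrt t)^{s_j}$. If all $s_j>-2$, then
$$\frac1{V(z,t)}\int_{Q(z,t)}|w|^s\approx\Lambda^s(z,t).\tag{8}$$

This is clear for $t$ bounded below. Near $x\in\partial\Omega$, complete $\partial r(x)$ to a basis using $n-1$ of the forms $dz_j$, including all those with $x_j=0$. Use $\partial r(z)(w-z)$ and the corresponding $w_j-z_j$ as affine coordinates. By (3), $Q(z,t)$ lies between two polydiscs with radii comparable to $(t,\sqrt t,\dots,\sqrt t)$. So (8) reduces to an elementary one-variable estimate.

In particular, $L\gtrsim\Lambda^c$. Also, with $\delta=\delta(z,w)$, we have $\Lambda^s(z,\delta)\approx\Lambda^s(w,\delta)$ for every $s$, because $|z-w|\lesssim\sqrt\delta$.

The map $\varphi\mapsto|z^a|^{2/p}\,\varphi\circ\Phi_A$ is an isometry from $L^p(D^*,\eta_a)$ into $L^p(\Omega)$. It transforms $P_{\eta_a}^+$ into the operator with kernel $|z^a|^\theta|K_a(z,w)||w^a|^{-\theta}$. By Proposition 9, this kernel is at most a constant times $\sum_{g\in G_A}k(gz,w)$, where
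$$k(z,w)=\frac{|z|^\alpha|w|^\beta}{\delta^{n+1}\Lambda^{\alpha+\beta}(w,\delta)}.$$

We factor $k\approx k_1k_2$, with
$$k_1=\frac{|w|^\beta}{\Lambda^\beta(z,\delta)\,\delta^{(n+1)/p'}}\Big(\frac{\rho(z)}{\rho(w)}\Big)^\epsilon,\qquad k_2=\frac{|z|^\alpha}{\Lambda^\alpha(w,\delta)\,\delta^{(n+1)/p}}\Big(\frac{\rho(w)}{\rho(z)}\Big)^\epsilon.$$
By (7), we can choose $\sigma>1$ with $\sigma p\alpha_j>-2$ and $\sigma p'\beta_j>-2$ for all $j\in I$. Then choose $\epsilon>0$ with $\epsilon\sigma'\max(p,p')<1$.

Apply Hölder's inequality with exponents $\sigma,\sigma'$, followed by (8) and Lemma 5. The integral in $w$ of $k_1^{p'}$ over the shell $\delta\approx2^i\rho(z)$ is then $\lesssim2^{-i\epsilon p'}$. Summing, and arguing symmetrically for $k_2$, we get
$$\sup_z\int_\Omega k_1^{p'}\,dw<\infty,\qquad\sup_w\int_\Omega k_2^p\,dz<\infty.$$
Hence $\big|\int kF\,dw\big|^p\lesssim\int k_2^p|F|^p\,dw$. Integration in $z$ proves boundedness.

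**Necessity.** If $P_{\eta_a}$ is bounded on $L^p$, then by self-adjointness it is bounded on $L^{p'}$. Each function $K_{D^*}(\cdot,u;\eta_a)$ is the projection of $\chi/\eta_a$, where $\chi$ is a radial bump at $u$ of integral one. So
$$\int_\Omega|K_a(z,w)|^q\,|z^a|^{2-q}\,dz<\infty\qquad(w\in\Omega^*,\ q=p,p').\tag{9}$$

Fix $j\in I$. The lattice $\mathbb Z^nA$ contains $m\mathbb Z^n$, and its $j$-th coordinates form $e_j\mathbb Z$. So there is $\nu\in a+\mathbb Z^nA$ with nonnegative entries and $\nu_j=c_j$. Then $z^\nu\in H_a$.

Choose $x\in\Omega$ whose only vanishing coordinate is $x_j$. The continuous functional $f\mapsto\partial_j^{c_j}f(x)$ is nonzero on $z^\nu$. The functions $K_a(\cdot,w)$, $w\in\Omega^*$, span a dense subspace of $H_a$, so the functional is nonzero on one of them.

For that $w$, we have $|K_a(z,w)|\approx|z_j|^{c_j}$ near $x$. Now (9) gives $qc_j+(2-q)a_j>-2$ for $q=p$ and $q=p'$. This is (7). ∎
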